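\documentclass[amsmath,amssymb,aps,pra,preprint]{revtex4-1}
\begin{document}

\title{Exact capillary wave dispersion and interface-bound modes in binary Bose-Einstein condensate mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bogoliubov-de Gennes equations for the interface between two immiscible Bose-Einstein condensates are solved at long wavelengths with no approximation to Gross-Pitaevskii theory, for every segregation strength $K>1$ and all healing lengths and masses. For the ripplon, $\omega^2/k^3$ is shown to be a convergent power series in $k$, and the terms of order $k^{5/2}$ and $k^{7/2}$ in $\omega$ are derived. The first is fixed by the interfacial tension and the bulk pressure and densities. It is always negative, opposite in sign to the prediction of the double-parabola approximation. The second is evaluated in closed form for two exactly known interfaces. For a symmetric mixture with $K=3$ and healing length $\xi$, the correction factor in $\omega^2$ is $1-\frac{\sqrt2}{6}k\xi+\frac{8\pi^2-17}{36}(k\xi)^2+\dots$. The modulation of the interface structure starts at order $k^2$, one order later than predicted before. A second bound mode, the interface phonon, exists at small $k$ if and only if the two sound velocities match within an explicit window. Finally, for all mixtures with $K\ge2$ and all symmetric mixtures, the ripplon is proved to stay bound at every wavelength, its frequency being the analytic continuation of the series.
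\end{abstract}

\maketitle

\section{Introduction}

The interface between two immiscible Bose-Einstein condensates (BECs) carries capillary waves, or ripplons \cite{Mazets,Barankov}, which are now accessible to experiment \cite{Geng}. At long wavelengths they obey the classical law $\omega^2=\gamma k^3/(\varrho_1+\varrho_2)$, with $\gamma$ the interfacial tension and $\varrho_j$ the bulk mass densities. This law has been obtained from effective Lagrangians \cite{TK,WM} and from the Bogoliubov-de Gennes (BdG) equations of Gross-Pitaevskii (GP) theory \cite{TKN}.

Less is known beyond the leading order. Mishonov \cite{Mishonov} used a trial function for strong segregation. Indekeu, Thu, Lin and Phat \cite{ITLP} treated all segregation strengths in a double-parabola approximation (DPA). They found a positive term of order $k^{5/2}$ in $\omega$ and a modulation of the interface structure of order $k$, and left interface phonons for later study. For a single condensate bounded by an impenetrable wall, Pikhitsa and Fischer \cite{Pikhitsa,PF} have reported ripplon and surface phonon spectra at all $k$. We know of no exact result beyond the leading order for condensates that interpenetrate.

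In this paper we solve the long-wavelength problem for the full GP theory. We reduce the BdG equations to one analytic secular equation, which yields the ripplon dispersion to all orders and a complete count of the bound modes. The main results are the dispersion relation \eqref{series}--\eqref{a2}, the deformation \eqref{deform} and the phonon criterion \eqref{window}. The method is a Lyapunov-Schmidt reduction in an exponentially weighted space, a standard tool for nonlinear waves \cite{KP}. Expansions about the zero modes were used at lowest order in Refs.~\cite{Pikhitsa,TKN}.

We use the setting of Ref.~\cite{ITLP}. Species $j=1,2$ has atomic mass $m_j$, bulk density $n_{j0}$, chemical potential $\mu_j=g_{jj}n_{j0}$, healing length $\xi_j=\hbar/\sqrt{2m_j\mu_j}$ and sound velocity $c_j=\sqrt{\mu_j/m_j}$. The two phases coexist at pressure $P_0=\varrho_jc_j^2/2$, where $\varrho_j=m_jn_{j0}$. The ratio $K=g_{12}/\sqrt{g_{11}g_{22}}$ is finite and exceeds 1. We write $\bar\jmath$ for the species other than $j$, put $\sigma_1=1$, $\sigma_2=-1$, and define
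\begin{equation}
r_j=\frac{\varrho_j}{\varrho_1+\varrho_2},\qquad A=r_1-r_2=\frac{c_2^2-c_1^2}{c_1^2+c_2^2}.
\end{equation}
A mixture is {\em symmetric} if $\xi_1=\xi_2$ and $A=0$.

The static order parameters $\phi=(\phi_1,\phi_2)$, scaled by their bulk values, satisfy
\begin{equation}\label{GP}
\xi_j^2\phi_j''=(-1+n_j+Kn_{\bar\jmath})\phi_j,\qquad n_j\equiv\phi_j^2,
\end{equation}
with $\phi_j(\sigma_j\infty)=1$ and $\phi_j(-\sigma_j\infty)=0$. A prime denotes $d/dz$. A perturbation $\delta\phi_j=\Sigma_j(z)\cos(kx-\omega t)+i\Delta_j(z)\sin(kx-\omega t)$ obeys the BdG equations
\begin{equation}\label{BdG}
(L+k^2\Xi)\Sigma=\Pi,\qquad (h_j+k^2)\Pi_j=2w_j\Sigma_j .
\end{equation}
Here $\Pi_j=\hat\omega_j\Delta_j$, $\hat\omega_j=\hbar\omega/\mu_j$, $w_j=\omega^2/c_j^2$, $\Xi={\rm diag}(\xi_1^2,\xi_2^2)$, and
\begin{equation}
h_j=-\partial_z^2+\frac{\phi_j''}{\phi_j},\qquad (Lf)_j=\xi_j^2h_jf_j+2n_jf_j+2K\phi_1\phi_2f_{\bar\jmath}.
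\end{equation}
We also write $w=w_1+w_2$, so that $w_j=r_jw$, and $(f,g)=\sum_j\int f_jg_j\,dz$.

\section{Exact reduction within GP theory}

\subsection{Static response from the GP equations}

We rely on the following results of Alama, Bronsard, Contreras and Pelinovsky (Ref.~\cite{ABCP}, Secs.~2 and 3), whose static system is \eqref{GP} after rescaling. For all $K>1$ and $\xi_j>0$ there is an energy-minimizing profile. Its components are positive and monotonic, and approach their limits exponentially. The operator $L$ is non-negative, and zero is a simple isolated eigenvalue with eigenfunction $\phi'$. For $\xi_1=\xi_2$ the profile can be chosen with $\phi_2(z)=\phi_1(-z)$, and we do so.

Since $h_j\phi_j=0$ and $\phi_j>0$, the operators $h_j$ are non-negative as well. All square-integrable modes with $k>0$ therefore have $\omega^2>0$.

The interfacial tension \cite{Bert} defines the length
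\begin{equation}
\ell\equiv\frac{\gamma}{4P_0}=(\phi',\Xi\phi').
\end{equation}
Each density profile defines a normalized average $\langle f\rangle_j=\sigma_j\int f\,n_j'\,dz$. The position $z_j$ of the edge of condensate $j$, the depth $d_j$ into it, and the edge width $s_j$ are
\begin{equation}
z_j=\langle z\rangle_j,\qquad d_j=\sigma_j(z-z_j),\qquad s_j^2=\langle d_j^2\rangle_j .
\end{equation}
From \eqref{GP} we have $L\phi=2\phi+2\Xi\phi''$. Together with $L\phi'=0$ and $L(zf)=zLf-2\Xi f'$, this gives
\begin{equation}\label{scaling}
L(\phi+z\phi')=2\phi,\qquad L(z\phi+\tfrac12z^2\phi')=2z\phi-3\Xi\phi'.
\end{equation}
Pairing the second identity with $\phi'$ shows that
\begin{equation}\label{gap}
z_1-z_2=3\ell .
\end{equation}

Long waves reach far into the bulk, so we allow functions that grow slowly. Fix $b>0$ smaller than all of $\sqrt2/\xi_j$ and $\sqrt{K-1}/\xi_j$. Then $\phi$ and $\phi'$ reach their limits with error $O(e^{-b|z|})$. For a small fixed $a\in(0,b/4]$, let $X$ be the space with norm $\|f\|=\|f/\cosh az\|_{L^2}$. Appendix~\ref{app:op} constructs bounded operators $S$ and $G_j$ on $X$ such that
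\begin{align}
LSf&=f-\ell^{-1}(\phi',f)\,\Xi\phi', & (\Xi\phi',Sf)&=0,\label{S}\\
h_jG_jf&=-f, & \langle G_jf/\phi_j\rangle_j&=0.\label{G}
\end{align}
These conditions determine $Sf$ and $G_jf$ uniquely in $X$. In particular, $S\Xi\phi'=0$ and $G_j\phi_j'=\frac12\sigma_jd_j\phi_j$.

Solutions in $X$ of the equations below have second derivatives in $X$, so they and their first derivatives are $O(e^{a|z|})$. Variation of constants gives the following {\em decay rule}: if $f=O(e^{a|z|})$ and $f''-\lambda^2f=O(e^{-3a|z|})$ on a half-line, with $\lambda>3a$, then $f$ and $f'$ are $O(e^{-3a|z|})$ there.

The static responses to a change of either chemical potential are
\begin{equation}
U^{(1)}=S(\phi_1,0),\qquad U^{(2)}=S(0,\phi_2).
\end{equation}
By the decay rule, $U^{(i)}_j-\frac12\delta_{ij}\phi_j$ vanishes exponentially at both ends. We can thus define the interfacial compressibilities
\begin{equation}\label{chi}
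\chi_{ji}=\int\big(2\phi_jU^{(i)}_j-\delta_{ij}n_j\big)\,dz .
\end{equation}
By \eqref{S}, $\chi_{12}=2(LU^{(1)},U^{(2)})=\chi_{21}$. The first identity in \eqref{scaling} gives
\begin{equation}\label{Usum}
U^{(1)}+U^{(2)}=\tfrac12\big[\phi+(z-z_s)\phi'\big],\qquad \ell z_s=(z\phi',\Xi\phi')+\tfrac12(\xi_1^2-\xi_2^2),
\end{equation}
where $z_s$ follows from the orthogonality condition in \eqref{S}. With \eqref{gap} we obtain the sum rules
\begin{equation}\label{sumrule}
\chi_j\equiv\chi_{j1}+\chi_{j2}=\tfrac12\sigma_j(z_j-z_s),\qquad \chi_1+\chi_2=\tfrac32\ell .
\end{equation}
Apart from moments of the profile, only the one number $\chi_{12}$ is needed.

\subsection{Reduction of the BdG equations}

For a solution of \eqref{BdG} in $X$ we define three amplitudes $Z,p_1,p_2$ by
\begin{equation}
\Sigma=Z\phi'+\eta,\qquad(\Xi\phi',\eta)=0,\qquad p_j=\langle\Pi_j/\phi_j\rangle_j=2\sigma_j\int\phi_j'\Pi_j\,dz .
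\end{equation}
The interface is shifted rigidly by $-Z$ and deformed by $\eta$, while $p_j$ is the relative change of $\mu_j$ averaged over the edge. Pairing the first BdG equation with $\phi'$ gives Laplace's law in an exact form,
\begin{equation}\label{Laplace}
p_1-p_2=2\ell k^2Z .
\end{equation}
By \eqref{S} and \eqref{G}, the BdG equations in $X$ are equivalent to \eqref{Laplace} together with
\begin{align}
\eta&=S(\Pi-k^2\Xi\eta),\label{fix1}\\
\Pi_j&=(p_j-\sigma_jw_jZd_j)\phi_j+G_j(k^2\Pi_j-2w_j\eta_j).\label{fix2}
\end{align}
For small $k^2$ and $w$, Eq.~\eqref{fix1} gives $\eta=(1+k^2S\Xi)^{-1}S\Pi$, and \eqref{fix2} is then a contraction for $\Pi$. Iteration yields a unique solution, which is linear in $(Z,p_1,p_2)$ and a convergent power series in $(k^2,w_1,w_2)$. With $|p|=|p_1|+|p_2|$, it satisfies
\begin{equation}\label{est}
\|\Pi\|+\|\eta\|=O(|p|+w|Z|),\qquad \Big\|\eta-\sum_ip_iU^{(i)}\Big\|=O\big((k^2+w)|p|+w|Z|\big).
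\end{equation}
In view of \eqref{Laplace}, the solutions in $X$ form a two-dimensional space, with coordinates $Z$ and $\bar p=(p_1+p_2)/2$. It remains to find which of them are localized.

\section{Interface-bound excitations}

\subsection{Localization condition}

The wave number $q_j$ of a bulk phonon of frequency $\omega$, and the decay constant $\kappa_j$, are given by
\begin{equation}\label{qk}
w_j=q_j^2+\tfrac12\xi_j^2q_j^4,\qquad\kappa_j^2=k^2-q_j^2 .
\end{equation}
At small $k$ a frequency lies below the continuum precisely when $\kappa_1,\kappa_2>0$. We call a square-integrable mode below the continuum {\em bound}.

The slowly decaying part of a mode is isolated by $Y_j=\Pi_j+\xi_j^2q_j^2\Sigma_j$. Substituting \eqref{BdG} and \eqref{qk} gives
\begin{equation}\label{Y}
(h_j+\kappa_j^2)Y_j=2q_j^2R_j[\Sigma],
\end{equation}
where
\begin{equation}\label{R}
R_j[f]\equiv f_j+\tfrac12\xi_j^2h_jf_j-\tfrac12(Lf)_j=(1-n_j)f_j-K\phi_1\phi_2f_{\bar\jmath}.
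\end{equation}

Deep in condensate $j$, a solution in $X$ obeys the constant-coefficient bulk equations up to $O(e^{-3a|z|})$. These equations decouple into four scalar ones. The combinations $\Pi_j-(2+\xi_j^2q_j^2)\Sigma_j$ and $\Sigma_{\bar\jmath}\pm\Delta_{\bar\jmath}$ have
\[
\lambda^2=k^2+q_j^2+2/\xi_j^2\qquad\text{and}\qquad\lambda^2=k^2+(K-1\mp\hat\omega_{\bar\jmath})/\xi_{\bar\jmath}^2,
\]
respectively. For small $\omega$ they vanish exponentially by the decay rule. For $0<\kappa_j<a$ the fourth combination behaves as
\[
Y_j=B_je^{\kappa_jd_j}+C_je^{-\kappa_jd_j}+O(e^{-3a|z|}).
\]
The mode is therefore bound if and only if $B_1=B_2=0$.

To find $B_j$, let $E''=\kappa_j^2E$ and consider the Wronskian $W=\phi_jE\,Y_j'-(\phi_jE)'Y_j$. By \eqref{Y},
\begin{equation}\label{Wr}
W'=-2\big(E'\phi_j'Y_j+q_j^2E\phi_jR_j[\Sigma]\big).
\end{equation}
The Wronskian vanishes at the end where $\phi_j\to0$. Integrating with $E=E_j\equiv e^{-\kappa_jd_j}$ gives
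\begin{equation}\label{F}
\mathcal F_j\equiv2\kappa_jB_j=2\int E_j\big(\sigma_j\kappa_j\phi_j'Y_j-q_j^2\phi_jR_j[\Sigma]\big)dz .
\end{equation}
The integrand is exponentially localized, uniformly for complex $|\kappa_j|<a$. We use \eqref{qk} to express $q_j^2$ and $w_j$ as polynomials in $k^2$ and $\kappa_j$. Then $\mathcal F_j$ is {\em analytic in $(k^2,\kappa_1,\kappa_2)$ near the origin}. The masses enter only through the constraint $w_1/w_2=r_1/r_2$.

The rigid shift can be integrated explicitly. From \eqref{R}, $R_j[\phi']=\phi_j'+\frac12\xi_j^2h_j\phi_j'$. Since $h_j(\phi_jE_j)=(2\sigma_j\kappa_j\phi_j'-\kappa_j^2\phi_j)E_j$, integration by parts gives
\begin{equation}\label{rigid}
2\int E_j\phi_jR_j[\phi']\,dz=\sigma_j\big(1-\tfrac12\xi_j^2\kappa_j^2\big)\langle E_j\rangle_j+2\sigma_j\kappa_j\xi_j^2\int E_j\phi_j'^2\,dz .
\end{equation}
In \eqref{F} the last term cancels against the contribution of $\xi_j^2q_j^2Z\phi_j'$ to $Y_j$. Hence, still exactly,
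\begin{equation}\label{Fexact}
\begin{split}
\mathcal F_j={}&\kappa_j\langle E_j\Pi_j/\phi_j\rangle_j-\sigma_jq_j^2\big(1-\tfrac12\xi_j^2\kappa_j^2\big)\langle E_j\rangle_jZ\\
&-2q_j^2\int E_j\big(\phi_jR_j[\eta]-\sigma_j\kappa_j\xi_j^2\phi_j'\eta_j\big)dz .
\end{split}
\end{equation}

\subsection{Secular equation in the long-wavelength limit}

Below the continuum we have $\kappa_j<k$ and $w=O(k^2)$. We expand the three terms of \eqref{Fexact} with errors of order
\[
\epsilon=(k^3+w)(k|p|+w|Z|).
\]
In the first term we insert \eqref{fix2}. Its $G_j$ part has zero mean, so $E_j$ may be replaced there by $E_j-1$, and this part contributes $O(\epsilon)$. Using $\langle d_j\rangle_j=0$, the first two terms become
\[
\kappa_j\big(1+\tfrac12\kappa_j^2s_j^2\big)p_j+\sigma_jw_j\kappa_j^2s_j^2Z
\qquad\text{and}\qquad
-\sigma_j\big[q_j^2\big(1-\tfrac12\xi_j^2\kappa_j^2\big)+\tfrac12w_j\kappa_j^2s_j^2\big]Z .
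\]
In the third term, \eqref{est} allows us to put $\kappa_j=0$ and $\eta=\sum_ip_iU^{(i)}$ under the integral. Equations \eqref{R}, \eqref{S} and \eqref{chi}, with $\int\phi_jh_jU_j^{(i)}dz=0$, give
\[
2\int\phi_jR_j[U^{(i)}]\,dz=\chi_{ji}+\frac{\sigma_i\sigma_j\xi_j^2}{4\ell}.
\]
By \eqref{Laplace}, the third term is thus $-w_j\sum_i\chi_{ji}p_i-\frac12\sigma_jq_j^2\xi_j^2k^2Z$. We add the three terms and use $q_j^2[1+\frac12\xi_j^2(k^2-\kappa_j^2)]=w_j$ to obtain
\begin{equation}\label{Fexp}
\mathcal F_j=\kappa_j\big(1+\tfrac12\kappa_j^2s_j^2\big)p_j-\sigma_jw_j\big(1-\tfrac12\kappa_j^2s_j^2\big)Z-w_j\sum_i\chi_{ji}p_i+O(\epsilon).
\end{equation}

Now set $p_j=\bar p+\sigma_j\ell k^2Z$ and write $\mathcal F_j=M_j\bar p-\sigma_jN_jZ$. Then
\[
M_j=\kappa_j-w_j\chi_j+O(k^3),\qquad N_j=w_j-\ell k^2\kappa_j+O(k^4).
\]
A bound mode exists if and only if the determinant $D=M_1N_2+M_2N_1$ vanishes. With the sum rule \eqref{sumrule},
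\begin{equation}\label{D}
D=\kappa_1w_2+\kappa_2w_1-2\ell k^2\kappa_1\kappa_2-\tfrac32\ell\,w_1w_2+O(k^5).
\end{equation}
The function $D$ is analytic in $(k^2,\kappa_1,\kappa_2)$, and the estimate holds throughout the open cone $0<\kappa_j<k$. The remainder therefore contains only monomials of total degree at least five in $(k,\kappa_1,\kappa_2)$.

Every root obeys $\kappa_1w_2+\kappa_2w_1=O(k^4)$, with both terms positive. If $w\le k^2/2$, then $\kappa_j\ge k/\sqrt2$, and so $w=O(k^3)$. Otherwise one of the $w_j$, say $w_1$, exceeds $k^2/4$. Then $\kappa_2=O(k^2)$, which implies $w_2>k^2/2$ and in turn $\kappa_1=O(k^2)$. Uniformly in $A$, there are thus only two kinds of root:
\begin{equation}\label{kinds}
\text{ripplons, with } w=O(k^3);\qquad\text{phonons, with }\kappa_1,\kappa_2=O(k^2).
\end{equation}

\subsection{Dispersion relation for ripplons}

Put $w=k^2\nu$. Then $\kappa_j/k=(1-q_j^2/k^2)^{1/2}$ is analytic in $(k,\nu)$ near $(0,0)$, and so is
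\[
D/k^3=\nu-2\ell k+O(\nu^2+k^2).
\]
The analytic implicit function theorem gives exactly one root, $\nu=2\ell kF(k)$, with $F$ analytic at $k=0$ and $F(0)=1$. Since $w=(\varrho_1+\varrho_2)\omega^2/(2P_0)$, we conclude that
\begin{equation}\label{series}
\omega^2=\frac{\gamma k^3}{\varrho_1+\varrho_2}\,F(k),\qquad F(k)=1+a_1k+a_2k^2+\dots,
\end{equation}
where {\em the series has a nonzero radius of convergence}. In particular, no logarithms occur. Each $a_n$ is found from finitely many iterations of \eqref{fix1} and \eqref{fix2}, inserted in \eqref{Fexact}.

At this root $M_1=k+O(k^2)\neq0$. The mode is therefore unique up to a factor, and $\bar p=N_1Z/M_1=O(k^2)Z$. It follows that $\epsilon=O(k^6)|Z|$, and $\mathcal F_j=0$ reads
\begin{equation}\label{pj}
p_j=\frac{w_j}{\kappa_j}\Big[\sigma_j(1-k^2s_j^2)Z+\sum_i\chi_{ji}p_i\Big]+O(k^5)Z .
\end{equation}
On the right it suffices to use $p_i=\sigma_iw_iZ/k+O(k^3)Z$. Laplace's law \eqref{Laplace} then gives
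\begin{equation}\label{implicit}
2\ell k^2=\sum_j\frac{w_j}{\kappa_j}(1-k^2s_j^2)+\frac1{k^2}\sum_{i,j}\sigma_i\sigma_j\chi_{ij}w_iw_j+O(k^5).
\end{equation}
We substitute $w_j=2\ell r_jk^3F$ and $k/\kappa_j=1+\ell r_jkF+\frac32\ell^2r_j^2k^2+O(k^3)$. The result is
\[
1=F+\ell kF^2\sum_jr_j^2+k^2\Big[\sum_j\big(\tfrac32\ell^2r_j^3-r_js_j^2+2\ell r_j^2\chi_j\big)-2\ell\chi_{12}\Big]+O(k^3).
\]
With $\sum_jr_j^2=(1+A^2)/2$, $\sum_jr_j^3=(1+3A^2)/4$ and \eqref{sumrule}, comparison of powers of $k$ yields
\begin{align}
a_1&=-\frac{1+A^2}{2}\,\ell=-\frac{\gamma}{4P_0}\,\frac{\varrho_1^2+\varrho_2^2}{(\varrho_1+\varrho_2)^2},\label{a1}\\
a_2&=\frac{1-A^2+4A^4}{8}\,\ell^2+r_1s_1^2+r_2s_2^2+2\ell\chi_{12}-\ell\big[r_1^2(z_1-z_s)+r_2^2(z_s-z_2)\big].\label{a2}
\end{align}

The coefficient $a_1$ is negative for every mixture. To this order \eqref{implicit} reduces to $\omega^2(\varrho_1/\kappa_1+\varrho_2/\kappa_2)=\gamma k^2$, the relation for a sharp interface between compressible fluids. Compressibility corrections are familiar for ripplons on helium \cite{Eckardt}. Our derivation shows that in GP theory nothing else contributes at this order, however thick or asymmetric the interface is.

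For a symmetric mixture, Ref.~\cite{ITLP} gives
\[
a_1^{\rm DPA}=\frac{\sqrt{K-1}\,\xi}{2\sqrt2\,(\sqrt2+\sqrt{K-1})}=+\frac{\ell^{\rm DPA}}{4},
\]
with $\ell^{\rm DPA}$ computed from the DPA tension. The exact value $-\ell/2$ has the opposite sign and, in units of the tension, twice the size. The positive coefficient that Ref.~\cite{ITLP} extracts from Ref.~\cite{Mishonov} is likewise not the strong-segregation limit of GP theory. As $K\to\infty$ one has $\ell\to2\sqrt2\,\xi/3$ \cite{Barankov,Bert}, so $a_1\to-\sqrt2\,\xi/3$.

Appendix~\ref{app:exact} evaluates \eqref{a2} for two exactly known profiles, with arbitrary $A$. For $K=3$ and $\xi_1=\xi_2=\xi$,
\begin{equation}\label{K3}
F=1-\frac{\sqrt2\,(1+A^2)}{6}\,k\xi+\frac{8\pi^2-17-7A^2+4A^4}{36}\,(k\xi)^2+O(k^3).
\end{equation}
For $K=3/2$ and $\xi_2=\xi_1/2$,
\begin{equation}\label{K32}
F=1-\frac{\sqrt2\,(1+A^2)}{12}\,k\xi_1+\frac{28\pi^2-38+84A-7A^2+4A^4}{144}\,(k\xi_1)^2+O(k^3).
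\end{equation}
For $A=0$ the two corrections in \eqref{K3} cancel already at $k\xi\approx0.14$. A fit at moderate $k$ that omits $a_2$ can therefore return the wrong sign for $a_1$.

\subsection{Interface deformation and segregation modulation}

Equations \eqref{est} and \eqref{pj} give $\eta=2\ell k^2Z(r_1U^{(1)}-r_2U^{(2)})+O(k^3)Z$. The estimate also holds at each fixed $z$, because $S$ gains two derivatives. The point where $|\phi_1+\delta\phi_1|=|\phi_2+\delta\phi_2|$ thus oscillates with amplitude $\zeta_0=-Z[1+O(k^2)]$, and the deformation is
\begin{equation}\label{deform}
\eta=-2\ell k^2\zeta_0\big(r_1U^{(1)}-r_2U^{(2)}\big)+O(k^3)\zeta_0 .
\end{equation}
Linearizing the intersection condition shows that the common value $\phi_m$ of the two order parameters oscillates with amplitude
\[
\delta\phi_m=\frac{\phi_1'\eta_2-\phi_2'\eta_1}{\phi_1'-\phi_2'},
\]
evaluated at the static intersection point. This is $O(k^2)\zeta_0$ for every mixture. The modulation of order $\omega^2/k^2\propto k$ found in the DPA is absent from GP theory.

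For $\xi_1=\xi_2$ the result is explicit for all $K$ and $A$. Reflection symmetry gives $\delta\phi_m=[\eta_1(0)+\eta_2(0)]/2$ and $U_j^{(2)}(z)=U_{\bar\jmath}^{(1)}(-z)$. By \eqref{Usum} with $z_s=0$, it follows that $U_1^{(i)}(0)+U_2^{(i)}(0)=\phi_m/2$ for both $i$. Up to $O(k^3)\zeta_0$, therefore,
\begin{equation}
\frac{\delta\phi_m}{\phi_m}=-\frac12A\,\ell k^2\zeta_0=k\zeta_0\Big(\frac1{c_2^2}-\frac1{c_1^2}\Big)\frac{\omega^2}{4k^2}.
\end{equation}
This is the formula of Ref.~\cite{ITLP} with the constant $\sqrt{K-1}/(\xi_1+\xi_2)$ replaced by $k$.

\subsection{Interface phonons}

For the second kind of root in \eqref{kinds} we put $\kappa_j=k^2t_j$, with $t_j$ positive and bounded. Then $w_j=k^2+(\frac12\xi_j^2-t_j^2)k^4+O(k^6)$. The conditions $D=0$ and $A=(w_1-w_2)/w$ become
\begin{align}
t_1+t_2&=\tfrac32\ell+O(k^2),\label{t1}\\
A/k^2&=\tfrac14(\xi_1^2-\xi_2^2)+\tfrac12(t_2^2-t_1^2)+O(k^2).\label{t2}
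\end{align}
The remainders are analytic in $(k^2,t_1,t_2)$, which is why no term of order $k$ appears in \eqref{t1}.

For small $k$, Eq.~\eqref{t1} defines a single arc across the quadrant $t_j>0$, close to a straight segment in position and slope. Along this arc the right-hand side of \eqref{t2} increases strictly with $t_2-t_1$, at the rate $3\ell/4+O(k^2)$. It therefore takes each value between its endpoint values exactly once. The corresponding mode is nondegenerate, since $N_j=k^2+O(k^4)\ne0$.

This completes the count. There is a $k_0>0$, depending only on $K$, $\xi_1$ and $\xi_2$, such that for $0<k<k_0$ {\em the bound modes are one ripplon and at most one interface phonon, and the phonon exists if and only if}
\begin{equation}\label{window}
A_-(k)<A<A_+(k),\qquad A_\pm(k)=\Big[\frac{\xi_1^2-\xi_2^2}{4}\pm\frac98\ell^2\Big]k^2+O(k^4).
\end{equation}
If $c_1\ne c_2$, no interface phonon survives as $k\to0$. If $c_1=c_2$, it survives when $9\ell^2>2|\xi_1^2-\xi_2^2|$ and does not when $9\ell^2<2|\xi_1^2-\xi_2^2|$.

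For a symmetric mixture it always survives, with
\begin{equation}\label{phonon}
\kappa_j=\tfrac34\ell k^2+O(k^4),\qquad\omega^2=c^2k^2\Big[1+\Big(\frac{\xi^2}{2}-\frac{9\ell^2}{16}\Big)k^2+O(k^4)\Big].
\end{equation}
Such weak binding is consistent with the nearly linear in-phase phonon found numerically in a finite box in Ref.~\cite{TK}. As a check, the $k^2$ term in the bracket vanishes for $\ell\to2\sqrt2\,\xi/3$. This reproduces the known absence of a $k^3$ term in the frequency of the hard-wall surface phonon \cite{Pikhitsa,PF}.

For a given mixture there is also no square-integrable mode {\em inside} the continuum at small $k$ and $\omega$. Suppose $\kappa_j^2\le0$, so that $k^2\le w$. The slow part of $Y_j$ then does not decay and must vanish. Hence the integral of \eqref{Wr} is zero for every solution $E$. The choice $E=\sinh(\kappa_jd_j)/\kappa_j$ gives $p_j=O(w(|p|+|Z|))$. By \eqref{Laplace} and \eqref{est}, $p$, $\Pi$ and $\eta$ are then all $O(w|Z|)$. The choice $E=\cosh\kappa_jd_j$, with \eqref{rigid}, now gives $q_j^2Z=O(w^2|Z|)$. This forces $Z=0$, and the mode vanishes.

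\subsection{Continuation to arbitrary wavelength}

For any $k>0$, the BdG equations are the stationarity conditions of
\begin{equation}
Q_\omega=(\Sigma,(L+k^2\Xi)\Sigma)+\sum_j\int\big[\xi_j^2\Delta_j(h_j+k^2)\Delta_j-2\hat\omega_j\Sigma_j\Delta_j\big]dz .
\end{equation}
The form $Q_0$ is coercive on $H^1$, so this is a bounded self-adjoint eigenvalue problem for $1/\omega$. By Weyl's theorem the continuum starts at the lowest bulk threshold $\omega_c$. With $\hat k_j=k\xi_j$, the thresholds are
\begin{equation}\label{edges}
\hat\omega_j=\hat k_j\sqrt{\hat k_j^2+2}\quad\text{(phonons)},\qquad\hat\omega_j=\hat k_j^2+K-1\quad\text{(minority atoms)}.
\end{equation}
By the min-max principle, an isolated eigenvalue lies below $\omega_c$ whenever $Q_{\omega_c}$ takes a negative value.

We use bounded trial functions multiplied by a smooth cutoff on a scale $z_c$. The cutoff adds only $O(1/z_c)$ to $Q$, and we quote the limits $z_c\to\infty$. At the phonon threshold of species $j$, take $\Sigma_j=\hat k_j\phi_j$, $\Delta_j=(\hat k_j^2+2)^{1/2}\phi_j$ and $\Sigma_{\bar\jmath}=\Delta_{\bar\jmath}=0$. This gives
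\[
Q=-2\hat k_j^2\int n_j(1-n_j)\,dz<0 .
\]
For $K\ge2$ the lowest threshold in \eqref{edges} is always a phonon threshold, so a bound mode exists for every $k$.

For a symmetric mixture we can also treat the minority threshold. Take $\Sigma=\Delta=(\phi_2,-\phi_1)$. Equation \eqref{GP} gives $\xi^2h_1\phi_2=(K-1)(n_2-n_1)\phi_2$ and $(L\Sigma)_1=(K-1)(n_2-3n_1)\phi_2$, and similarly for the second component. Hence
\[
Q=-2(K-1)\int\big[n_1(1-n_1)+n_2(1-n_2)+4n_1n_2\big]dz<0 .
\]

The lowest mode is nondegenerate, by the Perron-Frobenius argument. At its frequency $Q_\omega\ge0$, with equality exactly for eigenfunctions. Replacing $(\Sigma_j,\Delta_j)$ by $\sigma_j(|\Sigma_j|,|\Delta_j|)$ does not increase $Q_\omega$, so it maps eigenfunctions to eigenfunctions. Each of the four moduli then solves a Schr\"odinger equation whose source is a positive combination of the moduli coupled to it. By the strong maximum principle, if one vanishes at a point then all vanish identically. Every real eigenfunction thus has $\Sigma_1(0)\ne0$, which excludes degeneracy.

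A simple isolated eigenvalue depends analytically on $k$ \cite{Kato}, and at small $k$ the lowest mode is the ripplon. We conclude that {\em for every mixture with $K\ge2$, and every symmetric mixture with $K>1$, the ripplon is bound for all $k>0$ and its frequency is the analytic continuation of \eqref{series}}.

For symmetric mixtures with $K\ge2$, a second bound mode also exists at every $k$. The sign pattern just found makes the ripplon odd under $z\to-z$, $1\leftrightarrow2$. The even trial function $\Sigma=\hat k\phi$, $\Delta=(\hat k^2+2)^{1/2}\phi$ gives $Q_{\omega_c}=-2\hat k^2\ell<0$. The even sector therefore has a bound mode, which at small $k$ is \eqref{phonon}.

\section{Conclusions and outlook}

We have derived the ripplon dispersion of GP theory as a convergent series, for arbitrary immiscible mixtures. The $k^{5/2}$ term comes from bulk compressibility alone and lowers the frequency. It can be tested with no free parameter once the leading term and the bulk properties have been measured. The width and compressibility of the interface first enter at order $k^{7/2}$. The same secular equation gives the deformation of the interface and decides when an interface phonon exists.

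Some questions remain open. We have not estimated the radius of convergence, which we expect to shrink with the inverse interface width as $K\to1$. Away from the two solvable cases, evaluating $a_2$ requires the static profile and one linear static problem for $\chi_{12}$. For asymmetric mixtures with $1<K<2$, we have not determined whether the ripplon meets the continuum at large $k$.

\appendix

\section{The operators $S$ and $G_j$}\label{app:op}

Define $\tilde Lf=Lf+\ell^{-3}(\Xi\phi',f)\,\Xi\phi'$. This operator is non-negative and has the same essential spectrum as $L$. It has no kernel, because $(\Xi\phi',\phi')\ne0$. It is therefore invertible from $H^2$ to $L^2$. Conjugation by $\cosh az$ changes it by $O(a)$ in operator norm, so for small $a$ it remains invertible between the weighted spaces. Put
\[
Sf=\tilde L^{-1}\big[f-\ell^{-1}(\phi',f)\,\Xi\phi'\big].
\]
Pairing $\tilde LSf$ with $\phi'$ gives $(\Xi\phi',Sf)=0$, and \eqref{S} follows. Uniqueness follows from the invertibility of $\tilde L$.

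For $G_j$ it suffices to treat $j=1$. Put
\[
g(y)=\frac1{\phi_1(y)}\int_{-\infty}^y\phi_1f\,dz,\qquad (G_1f)(z)=\phi_1(z)\Big[\int_0^z\frac{g}{\phi_1}\,dy-C\Big],
\]
with $C$ chosen to make the mean in \eqref{G} vanish. Since $h_1(\phi_1u)=-(n_1u')'/\phi_1$, we have $h_1G_1f=-f$.

Let $b_1=\sqrt{K-1}/\xi_1$. The ratio $\phi_1''/\phi_1$ tends exponentially to $b_1^2$ as $z\to-\infty$, so $\phi_1$ lies between positive multiples of $\min(1,e^{b_1z})$. After conjugation by the weight, the kernels of the two integrations are bounded by multiples of
\[
\frac{\phi_1(z)e^{a|z|}}{\phi_1(y)e^{a|y|}}\quad(z<y),\qquad\frac{\phi_1(z)e^{-a|z|}}{\phi_1(y)e^{-a|y|}}\quad(y\text{ between }0\text{ and }z).
\]
As $b_1>2a$, both are $O(e^{-a|z-y|})$. Young's inequality shows that both integrations are bounded on $X$. The constant $C$ is a bounded functional of $f$, because $\phi_1'=O(e^{-b|z|})$. The second solution of $h_1f=0$ grows like $e^{b_1|z|}$ as $z\to-\infty$ and is not in $X$, which gives uniqueness.

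\section{Two exactly known interfaces}\label{app:exact}

We set $\xi_1=1$, $y=1/(1+e^{-\sqrt2z})$ and $\bar y=1-y$, so that $y'=\sqrt2\,y\bar y$. Under the weights $dy$, $2y\,dy$ and $3y^2dy$, the variable $\sqrt2z=\ln(y/\bar y)$ has mean $0$, $1$ and $3/2$, respectively. Under the first two its variance is $\pi^2/3$ and $\pi^2/3-1$.

\subsection{$K=3$ and $\xi_2=\xi_1$}

The profile is $\phi=(y,\bar y)$ \cite{Malomed}. It gives
\[
\ell=\frac{\sqrt2}{3},\qquad z_1=-z_2=\frac1{\sqrt2},\qquad z_s=0,\qquad s_1^2=s_2^2=\frac{\pi^2}{6}-\frac12 .
\]
Let $T=y-\bar y=\tanh(z/\sqrt2)$, $V=U^{(1)}-U^{(2)}$ and $V_\pm=V_1\pm V_2$. Equation \eqref{S} decouples into
\[
(2-\partial_z^2)V_+=T,\qquad(3T^2-1-\partial_z^2)V_-=\tfrac12(3T^2-1),\qquad\int T'V_-\,dz=0 .
\]
The solutions are $V_+=\frac12T+\frac12(2-\partial_z^2)^{-1}T''$ and $V_-=\frac12-\frac34(1-T^2)$. Therefore
\begin{align*}
\chi_{11}+\chi_{22}-2\chi_{12}&=\int\big[V_-+TV_+-\tfrac12(1+T^2)\big]dz\\
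&=-\frac3{\sqrt2}-\frac1{4\sqrt2}\iint T'(z)T'(\tilde z)\,e^{-\sqrt2|z-\tilde z|}\,dz\,d\tilde z .
\end{align*}
With $J(y)=-\ln(1-y)-y=\sum_{n\ge2}y^n/n$, the double integral equals $8\int_0^1(\bar y/y)J\,dy=4(\pi^2/3-3)$. The total is $-\pi^2/(3\sqrt2)$. The sum rule \eqref{sumrule} then gives
\[
\chi_{12}=\frac{\pi^2+3}{12\sqrt2},
\]
and \eqref{a1} and \eqref{a2} yield \eqref{K3}.

\subsection{$K=3/2$ and $\xi_2=\xi_1/2$}

The profile is $\phi=(\sqrt y,\bar y)$ \cite{Static}. Here $\sum_j\xi_j^2\phi_j'^2\,dz=\frac{\sqrt2}{4}(1-y^2)\,dy$, and
\[
\ell=\frac{\sqrt2}{6},\quad z_1=0,\quad z_2=-\frac1{\sqrt2},\quad z_s=\frac3{2\sqrt2},\quad s_1^2=\frac{\pi^2}{6},\quad s_2^2=\frac{\pi^2}{6}-\frac12 .
\]
The profile obeys the first-order equations $\phi_1'=\phi_1\phi_2/\sqrt2$ and $\phi_2'=\sqrt2\,(n_1+n_2-1)$, a structure known from two-field kink models \cite{Bazeia}. They imply the factorization
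\[
L=-(\Xi\partial_z+H)(\partial_z-\Xi^{-1}H),\qquad H=\frac1{\sqrt2}\begin{pmatrix}\phi_2&\phi_1\\ \phi_1&\phi_2\end{pmatrix}.
\]
Put $g^{(i)}=(\partial_z-\Xi^{-1}H)U^{(i)}$. Integration by parts gives $\chi_{12}=2(g^{(1)},\Xi g^{(2)})$, and \eqref{Usum} gives $g^{(1)}+g^{(2)}=(0,-\sqrt2)$. By \eqref{S},
\[
-(\Xi\partial_z+H)g^{(2)}=\big(\tfrac32\sqrt y\,\bar y,\ \bar y-\tfrac34y\bar y\big).
\]
Since $H$ is positive definite at $z=-\infty$, this equation has at most one bounded solution. That solution is
\[
g^{(2)}=-\frac1{\sqrt2}\big(\sqrt y\,\Lambda,\ 2\Lambda+\bar y\big),\qquad\Lambda=\frac{\bar yJ}{y^2},
\]
as one checks using $y\bar y\,d\Lambda/dy+(1+\bar y)\Lambda=\bar y$. Hence
\[
\sqrt2\,\chi_{12}=\int_0^1\Big[-\frac{(1-y^2)J^2}{y^5}+\frac J{y^2}+\frac{1+y}{4y}\Big]dy .
\]
We integrate the first term by parts, using $-(1-y^2)/y^5=\frac{d}{dy}[(1-y^2)^2/(4y^4)]$ and $dJ/dy=y/\bar y$. With $\int_0^1J\,dy/y^2=1$ this gives
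\[
\sqrt2\,\chi_{12}=\frac{19}{16}-\frac12\int_0^1\Big[\frac{(1+y-y^2-y^3)J}{y^3}-\frac1{2y}\Big]dy .
\]
Termwise integration of the series for $J$ shows that the last integral equals $\frac34+1-(\frac{\pi^2}{6}-1)-\frac12$. Thus
\[
\chi_{12}=\frac{4\pi^2+3}{48\sqrt2},
\]
and \eqref{a1} and \eqref{a2} yield \eqref{K32}.

\begin{thebibliography}{99}
\bibitem{Mazets} I. E. Mazets, Phys. Rev. A {\bf 65}, 033618 (2002).
\bibitem{Barankov} R. A. Barankov, Phys. Rev. A {\bf 66}, 013612 (2002).
\bibitem{Geng} Y. Geng {\em et al.}, arXiv:2411.19807; Y. Geng, S. Eckel, G. K. Campbell, and I. B. Spielman, arXiv:2609.09464.
\bibitem{TK} H. Takeuchi and K. Kasamatsu, Phys. Rev. A {\bf 88}, 043612 (2013).
\bibitem{WM} H. Watanabe and H. Murayama, Phys. Rev. D {\bf 89}, 101701 (2014).
\bibitem{TKN} D. A. Takahashi, M. Kobayashi, and M. Nitta, Phys. Rev. B {\bf 91}, 184501 (2015).
\bibitem{Mishonov} T. M. Mishonov, arXiv:1410.6124.
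\bibitem{ITLP} J. O. Indekeu, N. V. Thu, C.-Y. Lin, and T. H. Phat, arXiv:1612.08216; Phys. Rev. A {\bf 97}, 043605 (2018). Formulas are quoted from the preprint.
\bibitem{Pikhitsa} P. V. Pikhitsa, Physica B {\bf 179}, 201 (1992); arXiv:1405.5035.
\bibitem{PF} P. V. Pikhitsa and U. R. Fischer, Phys. Rev. B {\bf 99}, 184504 (2019).
\bibitem{KP} T. Kapitula and K. Promislow, {\em Spectral and Dynamical Stability of Nonlinear Waves} (Springer, New York, 2013).
\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras, and D. E. Pelinovsky, Arch. Ration. Mech. Anal. {\bf 215}, 579 (2015); arXiv:1309.1222.
\bibitem{Bert} B. Van Schaeybroeck, Phys. Rev. A {\bf 78}, 023624 (2008).
\bibitem{Eckardt} J. R. Eckardt, D. O. Edwards, S. Y. Shen, and F. M. Gasparini, Phys. Rev. B {\bf 16}, 1944 (1977).
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~VII.
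\bibitem{Malomed} B. A. Malomed, A. A. Nepomnyashchy, and M. I. Tribelsky, Phys. Rev. A {\bf 42}, 7244 (1990).
\bibitem{Static} J. O. Indekeu, C.-Y. Lin, N. V. Thu, B. Van Schaeybroeck, and T. H. Phat, Phys. Rev. A {\bf 91}, 033615 (2015).
\bibitem{Bazeia} D. Bazeia, M. J. dos Santos, and R. F. Ribeiro, Phys. Lett. A {\bf 208}, 84 (1995).
\end{thebibliography}

\end{document}
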